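\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\logit}{\operatorname{logit}}

\title{Sharp Limits of Information-Borrowing Consistency for Self-adapting Mixture Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The self-adapting mixture (SAM) prior is known to borrow fully, in large samples, when historical and current controls agree, and not at all when they differ by exactly a prespecified margin. We determine what happens over the whole range of conflict, and what is the best that any method can do. We first find the exact exponential rates of the prior and posterior SAM weights. They reveal a band of conflicts on which the SAM posterior is inconsistent and the type I error can tend to one. We then show that a two-sample likelihood ratio weight is consistent at every conflict. Matching finite-sample bounds in one-parameter exponential families show that its rates are optimal, whatever the ratio of the sample sizes. Finally, we find the exact price of borrowing. For a normal endpoint and any sample sizes, we construct the most powerful test that has the nominal level under agreement and beyond the margin, and respects a given cap on the type I error in between. We characterize when it improves on ignoring the historical data, find the rate at which it approaches full borrowing, and extend it asymptotically to exponential families.
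\end{abstract}

\section{Introduction}
Historical controls can reduce the size of a clinical trial, provided that they resemble the patients being enrolled. Since this resemblance is uncertain, a borrowing method should use the historical data when they agree with the trial and set them aside otherwise. The large-sample form of this requirement is called information-borrowing consistency (Jiang et al., 2023).

Yang et al. (2023) introduced the self-adapting mixture (SAM) prior, in which a likelihood ratio sets the weight of the robust mixture prior of Schmidli et al. (2014). Their main theorem says that the weight tends to one when the current and historical parameters are equal, and to zero when they differ by a clinically significant difference $\delta$. This property is cited in support of the method in the review of Zhu et al. (2026), and the SAM prior is a component of new designs (He et al., 2026). The theorem does not cover other conflicts, gives no rates, and does not say what consistency costs in type I error.

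In this paper, we settle these three questions. Theorem 1 gives the exact rates of the SAM weights at all conflicts, and disproves the extension of their consistency to the whole range. Theorem 2 gives a weight that is consistent on the whole range, with rates that no method can improve. The statement one would most like is that full borrowing can be combined with control of the type I error. That statement is false, and Theorem 3 replaces it by the exact trade-off among all tests.

Several lines of earlier work bear on the rates. Viele et al. (2014) described test-then-pool rules, and the weight in Theorem 2 is a continuous rule of that kind. Tarima et al. (2025) derived local limits for a number of borrowing estimators in the normal model, including one that is consistent at every fixed conflict. Bickel (1983) studied the worst-case cost of estimating a normal mean well at one point. Our proof of Theorem 2 adapts the theory of likelihood ratio tests at vanishing levels (Hoeffding, 1965; Kallenberg, 1978). Its two-sample form on finite alphabets is due to Gutman (1989), with second-order refinements by Zhou et al. (2020) and Harsha et al. (2026).

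On the type I error, Kopp-Schneider et al. (2020) proved that borrowing cannot increase power under strict control. Calderazzo et al. (2025) constructed two-arm tests with a controlled amount of inflation. Wang et al. (2026) and Kimura and Tamano (2026) tuned particular families of borrowing rules under error constraints. Elliott et al. (2015) gave a numerical method for approximating least favorable distributions in general testing problems. To our knowledge, the exact optimum over all tests in Theorem 3 is new.

Section 2 states the results, Section 3 applies them to two designs of Yang et al. (2023), and Section 4 discusses their scope. All proofs are in the Appendix.

\section{Methods}
\subsection{Mixture prior}
Let $D=(y_1,\ldots,y_n)$ be the control data and $D_h=(y_{h1},\ldots,y_{hn_h})$ the historical data. They are independent random samples from $p(\cdot|\theta)$ and $p(\cdot|\theta_h)$, with parameters in an open interval $\Theta$ and sample means $\bar y$ and $\bar y_h$. Probabilities refer to both samples. Let $\pi_0$ be a vague prior and $\pi_1$ an informative prior built from $D_h$. The prior $w\pi_1+(1-w)\pi_0$ leads to the posterior $w^*\pi_1(\cdot|D)+(1-w^*)\pi_0(\cdot|D)$, where
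\begin{equation}\label{post}
w^*=\frac{w\,p_1(D)}{w\,p_1(D)+(1-w)\,p_0(D)},\qquad p_j(D)=\int p(D|t)\,\pi_j(dt).
\end{equation}
Inference is governed by $w^*$. We call a weight \emph{consistent on the whole range} if $w^*\to1$ in probability when $\theta=\theta_h$, and $w^*\to0$ in probability whenever $\theta\ne\theta_h$.

Let $K(u,t)=E_u\log\{p(y|u)/p(y|t)\}$ be the Kullback--Leibler divergence. By an \emph{exponential family} we mean a nondegenerate one-parameter natural exponential family with open natural parameter space, indexed by its mean $t$. Its natural parameter is $\eta(t)$ and its variance is $\sigma^2(t)$. Binary, Poisson and exponential endpoints are examples, as is the normal endpoint with known variance. In such a family,
\begin{equation}\label{KL}
K(u,t)=\int_t^u\frac{u-s}{\sigma^2(s)}\,ds,\qquad p(D|t)\propto e^{-nK(\bar y,t)}.
\end{equation}
The integral also defines $K(\bar y,t)$ when $\bar y$ is an endpoint of $\Theta$.

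\subsection{Self-adapting mixture prior}
Given an estimate $\hat\theta_h$ of $\theta_h$, the SAM weight is
\[
w=\frac{R}{1+R},\qquad R=\frac{p(D|\hat\theta_h)}{\max_\pm p(D|\hat\theta_h\pm\delta)}.
\]
Values outside $\Theta$ are omitted from maxima and minima over $\pm$. We assume that at least one of $\theta_h\pm\delta$ lies in $\Theta$ and that neither is an endpoint.

\subsubsection{Example with a normal endpoint}
Take $\hat\theta_h=\bar y_h$, $\pi_1=N(\bar y_h,\sigma^2/n_h)$ and $\pi_0=N(\bar y_h,\sigma^2)$. With $\hat\Delta=\bar y-\bar y_h$ and $\kappa=n_h/(n+n_h)$, direct calculation gives
\[
\logit w=\frac{n(\delta^2-2\delta|\hat\Delta|)}{2\sigma^2},\qquad
\logit w^*=\frac{n(\delta^2-2\delta|\hat\Delta|-\kappa\hat\Delta^2)}{2\sigma^2}+O_p(\log n).
\]
For fixed $\kappa$, the prior therefore switches from $\pi_1$ to $\pi_0$ at $|\theta-\theta_h|=\delta/2$, and the posterior switches at
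\begin{equation}\label{cut}
|\theta-\theta_h|=\frac{\delta}{1+\sqrt{1+\kappa}}.
\end{equation}
Below this cutoff, the posterior mean has a limiting bias of size $\kappa|\theta-\theta_h|$.

\subsubsection{Statistical properties}
For the general result we assume the following.
\begin{itemize}
\item[(A1)] For some continuous strictly increasing function $\eta$, the log-likelihood $\log p(y|t)$ is finite and concave in $\eta(t)$. Also, $0<K(u,t)<\infty$ for $u\neq t$.
\item[(A2)] The prior $\pi_0$ is fixed, proper and of full support, $\pi_1(dt)\propto p(D_h|t)\pi_0(dt)$, and $\hat\theta_h\to\theta_h$ almost surely.
\end{itemize}
Exponential families satisfy (A1), as do exponential survival times under independent censoring with a common censoring distribution.

\medskip
\noindent{\bf Theorem 1}\quad {\it Assume (A1) and (A2), and let $n,n_h\to\infty$ with $n_h/n\to\rho\in[0,\infty]$. For every $\theta\in\Theta$, almost surely,
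\[
\frac{\logit w}{n}\to g_0=\min_\pm K(\theta,\theta_h\pm\delta)-K(\theta,\theta_h),
\qquad
\frac{\logit w^*}{n}\to g=g_0-J.
\]
Here $J=\min_t\{K(\theta,t)+\rho K(\theta_h,t)\}$ if $\rho<\infty$, and $J=K(\theta,\theta_h)$ if $\rho=\infty$. Both limits are positive if $\theta=\theta_h$, and both are negative if $|\theta-\theta_h|\ge\delta$.}

\medskip
Let $D_t$ be the data of a treatment arm with size $n_t$, sample mean $\bar y_t$ and parameter $\theta_t$.

\medskip
\noindent{\bf Corollary 1}\quad {\it In an exponential family with $\rho>0$, we have $g>0$ for all $\theta$ in an open interval around $\theta_h$. Wherever $g>0$, the SAM posterior concentrates at $(\theta+\rho\theta_h)/(1+\rho)$, read as $\theta_h$ if $\rho=\infty$. It is therefore inconsistent there unless $\theta=\theta_h$. If $g>0$, $\theta_t=\theta>\theta_h$, and the posterior of $\theta_t$ is consistent, then the rule $\Pr(\theta_t>\theta|D,D_t,D_h)>C$ has type I error tending to one for every $C<1$.}

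\medskip
The last sentence of Theorem 1 contains the two cases treated by Yang et al. (2023). The band in Corollary 1 is created by the adaptive weight. For a fixed weight in $(0,1)$, the same proof gives the posterior exponent $-J$, which is negative at every conflict when $\rho>0$.

\subsection{An optimal weight}
Consider an exponential family, and define
\[
T(u,v)=\inf_{t\in\Theta}\{nK(u,t)+n_hK(v,t)\}.
\]
For $u,v\in\Theta$, the infimum is attained at $(nu+n_hv)/(n+n_h)$. The statistic $\hat T=T(\bar y,\bar y_h)$ is the log likelihood ratio of $\theta\ne\theta_h$ against $\theta=\theta_h$. For a threshold $\lambda>0$, we use the weight
\begin{equation}\label{new}
w_\lambda=\min\{1,(\lambda+1-\hat T)_+\}.
\end{equation}
Its posterior weight is also one if $\hat T\le\lambda$ and zero if $\hat T\ge\lambda+1$. Our bounds use only this fact, so they apply to both weights and to any choice of $\pi_0$ and $\pi_1$.

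Write $q(s)=4(1+s)e^{-s}$. For a pair $(\theta,\theta_h)$, let $m=(n\theta+n_h\theta_h)/(n+n_h)$, $T=T(\theta,\theta_h)$, and
\begin{align*}
V&=n\{\eta(\theta)-\eta(m)\}^2\sigma^2(\theta)+n_h\{\eta(\theta_h)-\eta(m)\}^2\sigma^2(\theta_h),\\
I&=\inf\{nK(u,\theta)+n_hK(v,\theta_h):T(u,v)\le\lambda+1\}.
\end{align*}

\noindent{\bf Theorem 2}\quad {\it (i) For all $n,n_h\ge1$, $\lambda>0$ and $\theta,\theta_h\in\Theta$,
\[
E_{\theta,\theta}(1-w_\lambda)\le q(\lambda),\qquad E_{\theta,\theta_h}w_\lambda\le q(I).
\]
(ii) Let $\Theta_0\subset\Theta$ be a compact interval. There is a constant $c$, depending only on the family and $\Theta_0$, such that the following holds for all $\lambda\ge c$ and all $n,n_h$. Let $B=B(D,D_h)\in[0,1]$ be any statistic with $E_{t,t}(1-B)\le q(\lambda)$ for all $t\in\Theta_0$. Then, for all distinct $\theta,\theta_h\in\Theta_0$,
\begin{gather}
E_{\theta,\theta_h}w_\lambda-\frac{c\log\lambda}{\sqrt\lambda}\ \le\ \Phi\Big(\frac{\lambda-T}{\sqrt V}\Big)\ \le\ E_{\theta,\theta_h}B+\frac{c\log\lambda}{\sqrt\lambda},\label{profile}\\
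E_{\theta,\theta_h}B\ \ge\ \tfrac14\exp(-I-c\sqrt I).\label{exponent}
\end{gather}}

\noindent{\bf Corollary 2}\quad {\it Let $n,n_h\to\infty$ and $0<\varepsilon_n\to0$. A weight that is consistent on the whole range and satisfies $\sup_tE_{t,t}(1-w^*)\le\varepsilon_n$ exists if and only if
\[
\log(1/\varepsilon_n)=o\{\min(n,n_h)\}.
\]
In that case, (\ref{new}) with $q(\lambda)=\varepsilon_n$ is such a weight.}

\medskip
Thus $w_\lambda$ is optimal at all conflicts in $\Theta_0$ simultaneously, among methods with the same guarantee under agreement. By (\ref{profile}), no such method borrows appreciably less near the transition. By (i) and (\ref{exponent}), none has a better exponent beyond it. Corollary 2 also shows that exponentially fast borrowing under agreement forces a band of conflicts on which consistency fails.

The lower bounds are not restricted to mixture priors. For power, commensurate or elastic priors, take $B$ to be one minus the total variation distance between the posterior and $\pi_1(\cdot|D)$. Compared with the limit theorems for likelihood ratio tests cited in Section 1, the bounds hold in finite samples with constants free of $n$ and $n_h$. They therefore cover local and fixed conflicts, and arbitrarily unbalanced samples.

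\subsection{The exact price in type I error}
Consider first a normal endpoint with known variance $\sigma^2$. Fix $0<\alpha<1/2$, a cap $\bar\alpha\in[\alpha,1]$ and a margin $\delta\in(0,\infty]$. We consider all tests based on $(D_t,D,D_h)$ whose rejection probability under $\theta_t=\theta$ is
\begin{itemize}
\item[(C1)] at most $\alpha$ when $\theta=\theta_h$ or $|\theta-\theta_h|\ge\delta$;
\item[(C2)] at most $\bar\alpha$ for all $\theta$ and $\theta_h$.
\end{itemize}
Condition (C1) asks for validity in the two situations that the SAM prior is designed to recognize. Taking $\delta=\infty$ or $\bar\alpha=1$ removes the corresponding constraint. Let $\beta^*(\bar\alpha,\delta)$ be the supremum of the power of these tests when $\theta=\theta_h$ and $\theta_t-\theta=\tau>0$.

Define
\[
s_0^2=\frac{\sigma^2}{n_t}+\frac{\sigma^2}{n},\qquad
s_1^2=\frac{\sigma^2}{n_t}+\frac{\sigma^2}{n+n_h},\qquad
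s_c^2=\frac{\sigma^2}{n_t+n}+\frac{\sigma^2}{n_h},\qquad
r=\sqrt{1-s_1^2/s_0^2}.
\]
With $z_\alpha=\Phi^{-1}(1-\alpha)$, the $z$-tests with no borrowing and with full borrowing have powers $\beta_0=\Phi(\tau/s_0-z_\alpha)$ and $\beta_1=\Phi(\tau/s_1-z_\alpha)$. Put
\[
Z=(Z_1,Z_2)=\Big(\frac1{s_c}\Big\{\frac{n_t\bar y_t+n\bar y}{n_t+n}-\bar y_h\Big\},\ \frac{\bar y_t-\bar y}{s_0}\Big).
\]
This vector is normal with identity covariance. Under $\theta_t=\theta$, its mean is $(x,0)$ with $x=(\theta-\theta_h)/s_c$, and we denote its density by $f_x$. At the alternative, we denote its density by $f_a$, and its mean is
\[
a=(a_1,a_2)=\Big(\frac{n_t\tau}{(n_t+n)s_c},\frac{\tau}{s_0}\Big),\qquad |a|=\tau/s_1,\quad a_1=r|a|.
\]
Let $d=\delta/s_c$, and set $f_\infty=0$.

\medskip
\noindent{\bf Theorem 3}\quad {\it (i) We have $\beta^*>\beta_0$ if and only if
\[
\bar\alpha>\alpha\quad\text{and}\quad\delta>\frac{n_t}{n_t+n}\,\tau.
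\]
Otherwise $\beta^*=\beta_0$.

\noindent(ii) Under these two conditions,
\begin{equation}\label{dual}
\beta^*=\min_{k_0,k_1,k_2\ge0,\ b\in[0,d]}\Big\{(k_0+k_2)\alpha+k_1\bar\alpha+\int_{\mathbb R^2}(f_a-k_0f_0-k_1f_b-k_2f_d)_+\Big\}.
\end{equation}
For any minimizer, the test that rejects when
\begin{equation}\label{test}
f_a(Z)>k_0f_0(Z)+k_1f_b(Z)+k_2f_d(Z)
\end{equation}
satisfies (C1) and (C2) and has power $\beta^*$.

\noindent(iii) Let $M=\min\{d,(1+1/r)\Phi^{-1}(\bar\alpha)\}$. There is a constant $c$, depending only on $a$ and $\alpha$, such that for $c\le M<\infty$,
\[
\Phi(-M-c)\le\beta_1-\beta^*\le\Phi(-M+c).
\]
In particular, $\beta_1-\beta^*(\bar\alpha,\infty)=(1-\bar\alpha)^{(1+1/r)^2+o(1)}$ as $\bar\alpha\to1$.}

\medskip
Of the continuum of constraints, at most three are needed. Two of them are $\theta=\theta_h$ and $\theta=\theta_h+\delta$, which appear among the hypotheses behind the SAM weight. The third is a single intermediate conflict. Unlike the SAM weight, the test (\ref{test}) uses both trial arms to assess conflict. The case $\bar\alpha=\alpha$ in (i) is the impossibility result of Kopp-Schneider et al. (2020) in this model.

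Now consider an exponential family, with $n_t/n$ and $n_h/n$ tending to finite positive limits. Fix $\delta$, a cap $\bar\alpha\in(\alpha,1)$, a compact interval $\Theta_0\subset\Theta$, and an interior point $\theta_0$ of $\Theta_0$. The alternative is $\theta=\theta_h=\theta_0$ and $\theta_t=\theta_0+\tau_0\sigma(\theta_0)/\sqrt n$, with $\tau_0>0$. Let $a$ be the limit of the vector above for $\sigma=1$ and $\tau=\tau_0/\sqrt n$.

\medskip
\noindent{\bf Corollary 3}\quad {\it Among sequences of tests that satisfy (C1) and (C2) up to $o(1)$, uniformly over $\theta,\theta_h\in\Theta_0$, the largest limiting power is $\beta^*(\bar\alpha,\infty)$, which is less than $\beta_1$. It is attained by a test that discards $D_h$ with probability tending to one at every fixed $\theta\ne\theta_h$.}

\medskip
Hence discarding the historical data at all fixed conflicts costs no limiting power. In contrast, attaining the power of full borrowing at level $\alpha$ forces the maximum type I error to tend to one.

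\section{Application}
We evaluate our formulas for two designs of Yang et al. (2023), both with $n_t=n_h=2n$. For their binary endpoint with $\theta_h=0.4$ and $\delta=0.1$, solving $g=0$ gives the band $0.355<\theta<0.443$, to three decimals. As the design is scaled up, the SAM posterior is inconsistent throughout this band, except at $0.4$. For their normal endpoint, the cutoff (\ref{cut}) is about $0.44\delta$, and the limiting bias approaches $0.29\delta$.

Their first normal design has $n=175$, $\sigma=3$, $\tau=\delta=0.6$ and $\alpha=0.05$. Here $\beta_0=0.70$, $\beta_1=0.89$ and $r=2/3$, so the exponent in Theorem 3(iii) is $25/4$. A gain in power under (C1) requires $\delta>0.4$. For $\delta=0.6$, restricting (\ref{dual}) to $k_0=k_1=0$ gives $\beta^*\le\Phi(\sqrt{5.6}-z_\alpha)<0.77$. Thus no method that satisfies (C1) retains even half of the gain from full borrowing. These probabilities average over $D_h$, whereas the simulations of Yang et al. hold it fixed.

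\section{Conclusion}
The consistency of the SAM prior extends to all conflicts of size at least $\delta$, but fails on a band of smaller ones. The weight (\ref{new}) restores it on the whole range at the optimal rates. The remaining loss is unavoidable, and Theorem 3 gives its exact value.

The results have some limits. Theorem 1 does not identify the limit of a weight where its exponent is zero. Theorem 2 concerns one-parameter families, and its lower bounds are uniform only on compact sets. Theorem 3 is exact for normal endpoints with known variance, and its extension is asymptotic. The test (\ref{test}) depends on the planning effect $\tau$ and does not protect power under conflict, so its main use is as a benchmark for proposed designs.

\section*{Appendix}
\subsection*{A.1 Proof of Theorem 1 and Corollary 1}
\noindent{\bf Lemma 1}\quad {\it Let $F_k$ be finite functions on $\Theta$, convex in $\eta(t)$, that converge pointwise to a finite function $F$ with a nonempty compact set of minimizers. Then $\inf F_k\to\min F$, and $\liminf_k\inf_{t\notin U}F_k(t)>\min F$ for every open interval $U$ containing the minimizers. If $M_k\to\infty$, then
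\[
M_k^{-1}\log\int e^{-M_kF_k}d\pi_0\to-\min F.
\]}

\noindent{\it Proof.} Finite convex functions that converge on a dense subset of an open interval converge locally uniformly (Rockafellar, 1970, Theorem 10.8). Shrink $U$ so that its endpoints lie in $\Theta$. At these endpoints $F>\min F$, while $F_k\to\min F$ at a minimizer inside $U$. For large $k$, convexity then bounds $F_k$ outside $U$ from below by the smaller of its endpoint values. Together with uniform convergence on $U$, this proves the first two claims. Since $\pi_0$ is a probability measure, it also gives the upper bound on the integral. For the lower bound, integrate over a small neighborhood of a minimizer, which has positive prior mass. \hfill$\Box$

\medskip
Put $K_n(t)=n^{-1}\log\{p(D|\theta)/p(D|t)\}$ and $H_n(t)=n_h^{-1}\log\{p(D_h|\theta_h)/p(D_h|t)\}$. Apply the strong law on a countable dense set and use convexity. Almost surely, $K_n\to K(\theta,\cdot)$ and $H_n\to K(\theta_h,\cdot)$ locally uniformly. Hence
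\[
n^{-1}\log R=\min_\pm K_n(\hat\theta_h\pm\delta)-K_n(\hat\theta_h)\to g_0.
\]
The function $K(u,\cdot)$ is convex in $\eta$ and has its only zero at $u$, so it is strictly monotone on each side of $u$. Lemma 1 gives $n^{-1}\log\{p_0(D)/p(D|\theta)\}\to0$. Next,
\[
\frac{p_1(D)}{p(D|\theta)}=\int e^{-nK_n}d\pi_1=\frac{\int e^{-nK_n-n_hH_n}d\pi_0}{\int e^{-n_hH_n}d\pi_0}.
\]
If $\rho<\infty$, the minimizers of $K(\theta,\cdot)+\rho K(\theta_h,\cdot)$ lie between $\theta$ and $\theta_h$. By Lemma 1, the numerator is $e^{-nJ+o(n)}$ and the denominator is $e^{o(n_h)}=e^{o(n)}$.

If $\rho=\infty$, take a small open interval $U$ around $\theta_h$. Lemma 1 gives $\sup e^{-nK_n}=e^{o(n)}$ and, eventually, $\pi_1(U^c)\le e^{-cn_h}$ for some $c>0$. The contribution of $U^c$ to $\int e^{-nK_n}d\pi_1$ is thus superexponentially small in $n$. The contribution of $U$ lies between $\frac12\inf_Ue^{-nK_n}$ and $\sup_Ue^{-nK_n}$. Shrinking $U$ shows that the integral is again $e^{-nJ+o(n)}$. In both cases, (\ref{post}) yields $n^{-1}\logit w^*\to g_0-J$.

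If $\theta=\theta_h$, then $J=0<g_0$. If $|\theta-\theta_h|\ge\delta$, one of $\theta_h\pm\delta$ lies between $\theta_h$ and $\theta$, and strict monotonicity gives $g\le g_0<0$. This proves Theorem 1.

For Corollary 1, note that $g\ge g_0-K(\theta,\theta_h)$. The right side is continuous in $\theta$ and positive at $\theta_h$. Where $g>0$, we have $w^*\to1$. For $\rho<\infty$, Lemma 1 shows that $\pi_1(\cdot|D)$ concentrates at the minimizer of $K(\theta,t)+\rho K(\theta_h,t)$. Since $\partial_tK(u,t)=(t-u)/\sigma^2(t)$, this minimizer is $(\theta+\rho\theta_h)/(1+\rho)$. For $\rho=\infty$, the bound on $U^c$ gives concentration at $\theta_h$. If $\theta_t=\theta>\theta_h$, the point of concentration is below $\theta_t$, so the posterior probability of superiority tends to one. \hfill$\Box$

\subsection*{A.2 Proof of Theorem 2 and Corollary 2}
\noindent{\it Part (i).} Let $S=nK(\bar y,\theta)+n_hK(\bar y_h,\theta_h)$. By the Chernoff bound, each of the variables $nK(\bar y,\theta)1\{\bar y>\theta\}$ and $nK(\bar y,\theta)1\{\bar y<\theta\}$ is stochastically smaller than a standard exponential variable. The same holds for the historical sample. A sum of two independent standard exponential variables has tail $(1+s)e^{-s}$, so a union bound over the four pairs of signs gives
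\begin{equation}\label{tail}
P_{\theta,\theta_h}(S\ge s)\le q(s),\qquad s\ge0.
\end{equation}
If $\theta=\theta_h$, then $\hat T\le S$, so $w_\lambda<1$ implies $S>\lambda$. For any pair, $w_\lambda>0$ implies $\hat T\le\lambda+1$, and hence $S\ge I$. This proves (i).

\medskip
\noindent{\it Proof of (\ref{profile}).} Choose a compact interval $\Theta_1\subset\Theta$ with $\Theta_0$ in its interior. Constants below depend only on the family and these intervals, and $\lambda$ is taken large. On $\Theta_1$, the variances are bounded above and away from zero, and the third absolute moments are bounded. Therefore
\[
K(u,t)\asymp(u-t)^2\asymp\{\eta(u)-\eta(t)\}^2\quad\text{on }\Theta_1,\qquad V\asymp T\asymp\min(n,n_h)(\theta-\theta_h)^2.
\]
Write $P=P_{\theta,\theta_h}$ and $L=\log(dP/dP_{m,m})$. Under $P$, $L$ is a sum of independent terms, with mean $T$ and variance $V$. The third absolute central moments of its terms sum to at most $cV$. For any $\ell$,
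\[
E_P(1-B)\le P(L>\ell)+e^\ell E_{m,m}(1-B).
\]
Taking $\ell=\lambda-2\log\lambda$ gives
\begin{equation}\label{change}
E_PB\ge P(L\le\lambda-2\log\lambda)-c/\lambda.
\end{equation}

If $T\le\lambda/2$, Chebyshev's inequality and (\ref{change}) give $E_PB\ge1-c/\lambda$. Also $\Phi\{(\lambda-T)/\sqrt V\}\ge1-c/\lambda$. Both inequalities in (\ref{profile}) follow.

If $T>\lambda/2$, then $V\ge\lambda/c$ and $\min(n,n_h)\ge\lambda/c$. The Berry--Esseen inequality gives
\begin{equation}\label{BE}
\sup_\ell\Big|P(L\le\ell)-\Phi\Big(\frac{\ell-T}{\sqrt V}\Big)\Big|\le\frac c{\sqrt\lambda}.
\end{equation}
Moving $\ell$ by $O(\log\lambda)$ changes the normal probability by $O(\log\lambda/\sqrt\lambda)$. So (\ref{change}) proves the right inequality in (\ref{profile}).

For the left inequality, let $N=n+n_h$ and $\hat m=(n\bar y+n_h\bar y_h)/N$. By (\ref{KL}),
\[
\hat T=L+S-NK(\hat m,m).
\]
By (\ref{tail}), the event $S\le2\log\lambda$ has probability at least $1-c/\lambda$. On this event, $K(\bar y,\theta)$ and $K(\bar y_h,\theta_h)$ are at most $c\log\lambda/\lambda$, so $\bar y,\bar y_h\in\Theta_1$. Consequently,
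\[
NK(\hat m,m)\le cN(\hat m-m)^2\le c\{n(\bar y-\theta)^2+n_h(\bar y_h-\theta_h)^2\}\le c'\log\lambda.
\]
It follows that $E_Pw_\lambda\le P(L\le\lambda+1+c'\log\lambda)+c/\lambda$, and (\ref{BE}) completes the proof.

\medskip
\noindent{\it Proof of (\ref{exponent}).} Project $u$, $v$ and $t$ onto the closed interval between $\theta$ and $\theta_h$. By (\ref{KL}), this increases none of $K(u,t)$, $K(v,t)$, $K(u,\theta)$ and $K(v,\theta_h)$. Hence $I$ is attained at some $(u,v)\in\Theta_0^2$ with $T(u,v)\le\lambda+1$.

At this pair, $E_{u,v}B\ge1/3$. If $u=v$, this follows from the assumption on $B$. Otherwise it follows from (\ref{profile}) at $(u,v)$, where the argument of $\Phi$ is at least $-c/\sqrt\lambda$. Under $P_{u,v}$, the variable $L'=\log(dP_{u,v}/dP)$ has mean $I$ and variance at most $cI$. Chebyshev's inequality gives $P_{u,v}(L'>I+\sqrt{12cI})\le1/12$. Thus
\[
E_PB=E_{u,v}(Be^{-L'})\ge(\tfrac13-\tfrac1{12})\exp(-I-\sqrt{12cI}).
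\]

\noindent{\it Corollary 2.} The solution of $q(\lambda)=\varepsilon_n$ satisfies $\lambda\sim\log(1/\varepsilon_n)$. If $\lambda=o\{\min(n,n_h)\}$, then $(\lambda-T)/\sqrt V\to-\infty$ at every fixed $\theta\ne\theta_h$. Part (i) and (\ref{profile}) then give sufficiency. Otherwise, $\lambda/\min(n,n_h)$ is bounded away from zero along a subsequence. Along it, $T\le\lambda/2$ for some fixed pair of distinct points that are close enough. Applying (\ref{profile}) with $B=w^*$ gives $E_{\theta,\theta_h}w^*\to1$ along the subsequence, which contradicts consistency. \hfill$\Box$

\subsection*{A.3 Proof of Theorem 3}
\noindent{\it Reduction.} The grand mean of the three samples is independent of $Z$, and the two are jointly sufficient. Fix the alternative, and keep only the parameter values that give the grand mean the same expectation. In this submodel, $Z$ is sufficient and its mean ranges over $\mathbb R^2$. Conditioning a test on $Z$ preserves its rejection probabilities in the submodel. Conversely, the rejection probability of a test based on $Z$ depends only on $EZ$. It therefore suffices to consider tests $\varphi(Z)$.

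Write $G(x)=\int\varphi f_x$. The constraints are $G(x)\le\alpha$ for $x=0$ and for $|x|\ge d$, and $G\le\bar\alpha$ everywhere. The test $\varphi_0=1\{Z_2>z_\alpha\}$ has $G\equiv\alpha$ and power $\beta_0$. For any $\psi(Z)\in[0,1]$ and any two means $\mu,\mu'$, the Neyman--Pearson lemma gives
\begin{equation}\label{NP}
E_\mu\psi\ge\Phi\{\Phi^{-1}(E_{\mu'}\psi)-|\mu-\mu'|\}.
\end{equation}
The conditions in (i) read $\bar\alpha>\alpha$ and $d>a_1$. If either fails, every feasible test has $G(a_1)\le\alpha$. Then (\ref{NP}) with $\mu=(a_1,0)$ and $\mu'=a$ gives $\beta^*=\beta_0$.

\medskip
\noindent{\it Part (ii).} Let $\Psi(k,b)$ be the expression minimized in (\ref{dual}). We use the classical bound from the theory of least favorable distributions (Lehmann and Romano, 2005, Section 3.8). Every feasible test satisfies
\begin{equation}\label{weak}
\int\varphi f_a\le(k_0+k_2)\alpha+k_1\bar\alpha+\int\varphi\,(f_a-k_0f_0-k_1f_b-k_2f_d)\le\Psi(k,b).
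\end{equation}
By dominated convergence, $\Psi$ is continuous on $[0,\infty)^3\times[0,d]$, also when $d=\infty$. Moreover, $\Psi\ge\alpha(k_0+k_1+k_2)$, so a minimizer exists.

Fix a minimizer, let $A$ be the region (\ref{test}), and let $G$ refer to $\varphi=1_A$, with $G(\infty)=0$. For finite $x$, the ratio $f_x(z)/f_a(z)$ is the exponential of an affine function and is strictly decreasing in $z_2$. Therefore $A$ is open, nonempty and convex, and equality in (\ref{test}) holds only on a null set. Dominated convergence gives
\[
\partial_{k_0}\Psi=\alpha-G(0),\quad\partial_{k_1}\Psi=\bar\alpha-G(b),\quad\partial_{k_2}\Psi=\alpha-G(d),
\]
with one-sided derivatives at $k_j=0$, and $\partial_b\Psi=-k_1G'(b)$ for finite $b$. By minimality, $G(0)\le\alpha$, $G(b)\le\bar\alpha$ and $G(d)\le\alpha$, with equality whenever the corresponding $k_j$ is positive. Hence the power of $1_A$ equals $\min\Psi$.

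It remains to show that $1_A$ is feasible. The convolution of log-concave functions is log-concave (Pr\'ekopa, 1973). Since $A$ is convex, the positive function $G$ is log-concave on $\mathbb R$. Applying (\ref{weak}) to $\varphi_0$ shows that $1_A$ has power at least $\beta_0$, so $G(a_1)\ge\alpha$ by (\ref{NP}). As $0<a_1<d$ and $G(0),G(d)\le\alpha$, log-concavity gives $G(x)\le\alpha$ for all $x\le0$ and all $x\ge d$. This proves (C1).

If $k_1=0$, then every $b\in[0,d]$ gives a minimizer with the same region $A$. So $G\le\bar\alpha$ on $[0,d]$. If $k_1>0$, then $G(b)=\bar\alpha>\alpha$, so $0<b<d$ and $G'(b)=0$. A stationary point of a positive log-concave function is a global maximum, so again $G\le\bar\alpha$. This proves (C2), and with (\ref{weak}) it proves (ii).

\medskip
\noindent{\it Part (i).} Suppose that both conditions hold but $\beta^*=\beta_0$. Then $\varphi_0$ gives equality throughout (\ref{weak}) at a minimizer. Since its type I error is $\alpha<\bar\alpha$, this forces $k_1=0$, and also $1_A=\varphi_0$ almost everywhere. But with $k_1=0$,
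\[
A=\{z:e^{a_2z_2}>c_0e^{-a_1z_1}+c_2e^{(d-a_1)z_1}\}
\]
for some $c_0,c_2\ge0$, the last term being absent if $d=\infty$. Because $0<a_1<d$, the right side of this inequality cannot be a positive constant. This is a contradiction.

\medskip
\noindent{\it Part (iii).} Let $\bar z=\Phi^{-1}(\bar\alpha)$ and $W=a\cdot Z/|a|$. Then $W$ has variance one, mean $rx$ under $f_x$, and mean $|a|$ under $f_a$. The test $\varphi_1=1\{W>z_\alpha\}$ has power $\beta_1$.

For the upper bound, reject when $W>z_\alpha$ and $Z_1<M-z_\alpha$. This test has
\[
G(x)\le\min\{\Phi(rx-z_\alpha),\ \Phi(M-z_\alpha-x)\}.
\]
The first term is at most $\alpha$ for $x\le0$ and at most $\bar\alpha$ for $x\le\bar z/r$. The second is at most $\alpha$ for $x\ge d$ and at most $\bar\alpha$ for $x\ge\bar z/r$. The test is thus feasible, and its power is at least $\beta_1-\Phi(a_1+z_\alpha-M)$.

For the lower bound, let $\varphi$ be any feasible test, and put $k=\exp(|a|z_\alpha-|a|^2/2)$. Then $kf_0/f_a=e^{-|a|(W-z_\alpha)}$, so $(\varphi_1-\varphi)(f_a-kf_0)\ge0$ everywhere. Also $\int(\varphi_1-\varphi)f_0\ge0$. With $\psi=(1-\varphi)1\{W>z_\alpha+1\}$, we obtain
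\begin{equation}\label{loss}
\beta_1-\int\varphi f_a\ge\int(\varphi_1-\varphi)(f_a-kf_0)\ge(1-e^{-|a|})\int\psi f_a.
\end{equation}
For every $x$, we have $\int\psi f_x\ge1-G(x)-\Phi(z_\alpha+1-rx)$.

If $M=d$, take $x=d$. For large $M$ this gives $\int\psi f_d\ge\Phi(-1)$, and (\ref{NP}) yields $\int\psi f_a\ge\Phi(-1-d-|a|)$.

If $M=(1+1/r)\bar z$, take $x=(\bar z+z_\alpha+2)/r$. Since $\Phi(-s-1)\le\Phi(-s)/2$ for $s\ge0$,
\[
\int\psi f_x\ge\Phi(-\bar z)-\Phi(-\bar z-1)\ge\Phi(-\bar z-1).
\]
Now (\ref{NP}) yields $\int\psi f_a\ge\Phi(-\bar z-1-x-|a|)$.

In both cases $\int\psi f_a\ge\Phi(-M-c)$, and the constant factor in (\ref{loss}) is absorbed by enlarging $c$. The last claim of (iii) follows from $\log\Phi(-s)\sim-s^2/2$. \hfill$\Box$

\subsection*{A.4 Proof of Corollary 3}
Take a minimizer of (\ref{dual}) with $d=\infty$, and let $A$ and $G$ be as in the proof of Theorem 3(ii). If $k_1=0$, then $A$ is a half-plane $\{W>c\}$ and $G(x)\to1$ as $x\to\infty$, contrary to $\bar\alpha<1$. So $k_1>0$, and $G$ attains its maximum $\bar\alpha>G(0)$ at a finite $b$. Being a Gaussian convolution, $G$ is analytic, so it is not constant on either side of $b$. Log-concavity now gives $G(x)\to0$ as $|x|\to\infty$.

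\medskip
\noindent{\it Upper bound.} By local asymptotic normality, the experiments indexed by $\sqrt n(\theta_t-\theta_0,\theta-\theta_0,\theta_h-\theta_0)/\sigma(\theta_0)$ converge to the normal model of Section 2.4. A pointwise limit of power functions is a power function in the limit experiment (van der Vaart, 1998, Theorem 15.1). Apply this along subsequences to three local parameters: the alternative, and the null points $x=0$ and $x=b$ of the submodel in A.3. Inequality (\ref{weak}) uses only these points, and bounds the limiting power by $\beta^*(\bar\alpha,\infty)$. This is less than $\beta_1$ by Theorem 3(iii) and monotonicity in $\bar\alpha$.

\medskip
\noindent{\it Attainment.} Let $\nu$ be the variance-stabilizing transformation, so that $\nu'=1/\sigma$. Define it arbitrarily at endpoints of $\Theta$. Compute $Z$ from $\nu(\bar y_t),\nu(\bar y),\nu(\bar y_h)$ with $\sigma=1$, and put
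\[
U=\frac{\nu(\bar y)-\nu(\bar y_h)}{\sqrt{1/n+1/n_h}}.
\]
If $|U|\le n^{1/4}$, reject when $Z\in A$. Otherwise, reject when $Z_2>z_\alpha$. At each fixed $\theta\ne\theta_h$, the second rule is used with probability tending to one, and it does not involve $D_h$.

Along any sequence of parameters in $\Theta_0$, the three standardized transformed means converge to independent standard normal variables. This follows from Lyapunov's theorem and the delta method. Weak convergence to a nondegenerate normal law is uniform over convex Borel sets (Rao, 1962). Our rejection region is a disjoint union of three convex sets. Its probability therefore equals the one in the normal model up to $o(1)$, uniformly on $\Theta_0$.

In that model, under the null, $EU$ is a multiple of $x=EZ_1$ with a coefficient bounded above and away from zero. If $|EU|\le n^{1/4}/2$, the rejection probability is $G(x)+o(1)$. Otherwise $|x|\to\infty$, and the rejection probability is at most $G(x)+\alpha=\alpha+o(1)$. For large $n$, the second case includes all $|\theta-\theta_h|\ge\delta$. This gives (C1) and (C2) up to $o(1)$. At the alternative, $EU=0$ and $EZ\to a$, so the power tends to $\beta^*(\bar\alpha,\infty)$. \hfill$\Box$

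\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Bickel, P. J. (1983). Minimax estimation of the mean of a normal distribution subject to doing well at a point. In \emph{Recent Advances in Statistics}, 511--528. Academic Press.
\item Calderazzo, S., Wiesenfarth, M., Weru, V., and Kopp-Schneider, A. (2025). Principled type I error rate inflation in two-arm clinical trial designs with external control information borrowing. arXiv:2508.16348.
\item Elliott, G., M\"uller, U. K., and Watson, M. W. (2015). Nearly optimal tests when a nuisance parameter is present under the null hypothesis. \emph{Econometrica} 83, 771--811.
\item Gutman, M. (1989). Asymptotically optimal classification for multiple tests with empirically observed statistics. \emph{IEEE Transactions on Information Theory} 35, 401--408.
\item Harsha, K. V., Ravi, J., and Koch, T. (2026). Second-order asymptotics of two-sample tests. arXiv:2601.09196.
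\item He, X., Thall, P. F., Yuan, Y., and Liu, S. (2026). Adaptively combining randomized and external control data using a mixture prior in the presence of heterogeneity. arXiv:2610.10293.
\item Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. \emph{Annals of Mathematical Statistics} 36, 369--401.
\item Jiang, L., Nie, L., and Yuan, Y. (2023). Elastic priors to dynamically borrow information from historical data in clinical trials. \emph{Biometrics} 79, 49--60.
\item Kallenberg, W. C. M. (1978). \emph{Asymptotic Optimality of Likelihood Ratio Tests in Exponential Families}. Mathematisch Centrum.
\item Kimura, Y. and Tamano, S. (2026). Error-controlled borrowing from external data using Wasserstein ambiguity sets. arXiv:2602.20503.
\item Kopp-Schneider, A., Calderazzo, S., and Wiesenfarth, M. (2020). Power gains by using external information in clinical trials are typically not possible when requiring strict type I error control. \emph{Biometrical Journal} 62, 361--374.
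\item Lehmann, E. L. and Romano, J. P. (2005). \emph{Testing Statistical Hypotheses}, 3rd edition. Springer.
\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum} 34, 335--343.
\item Rao, R. R. (1962). Relations between weak and uniform convergence of measures with applications. \emph{Annals of Mathematical Statistics} 33, 659--680.
\item Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.
\item Schmidli, H., et al. (2014). Robust meta-analytic-predictive priors in clinical trials with historical control information. \emph{Biometrics} 70, 1023--1032.
\item Tarima, S., Calderazzo, S., and Homan, M. (2025). Large sample inference with dynamic information borrowing. arXiv:2502.21282.
\item van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\item Viele, K., et al. (2014). Use of historical control data for assessing treatment effects in clinical trials. \emph{Pharmaceutical Statistics} 13, 41--54.
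\item Wang, H., Wu, F., and Chen, Y.-F. (2026). Standardized dynamic borrowing: uniform control of information borrowing. arXiv:2610.00617.
\item Yang, P., Zhao, Y., Nie, L., Vallejo, J., and Yuan, Y. (2023). SAM: self-adapting mixture prior to dynamically borrow information from historical data in clinical trials. \emph{Biometrics} 79, 2857--2868. arXiv:2305.12279.
\item Zhou, L., Tan, V. Y. F., and Motani, M. (2020). Second-order asymptotically optimal statistical classification. \emph{Information and Inference} 9, 81--111.
\item Zhu, K., et al. (2026). Externally controlled trials: a review of design and borrowing through a causal lens. arXiv:2605.03282.
\end{list}

\end{document}
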